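\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\E{\mathsf E}
\newcommand\R{\mathbb R}
\newcommand\eps{\varepsilon}
\newcommand\avg{\mathrm{avg}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rank{rank}

\newtheorem{statement}{Statement}
\newtheorem*{corollary}{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Rigidity of unconditional sets and random vectors:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Malykhin and Ryutin showed that unconditional subsets of $\R^N$ with cyclic
symmetry are rigid in $\ell_q^N$ for $1\le q\le 2$. Their proof uses the type~2
property of $L_{q'}$ when $q>1$, and rests on the theorems of Vaaler and of
Mendelson and Vershynin when $q=1$. We give one short proof for all $q$. It
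needs only orthogonal projections, second moments and H\"older's inequality.
It also gives their theorem on random vectors, and in both theorems the
constant turns out to be independent of $q$.
\end{abstract}

\section{Introduction}

The subject of this note is a theorem of Yu.V.~Malykhin and
K.S.~Ryutin~\cite{MR25} on the rigidity of unconditional sets. As
in~\cite{M24}, ``rigid'' is an informal word: it is applied to a set in $\R^N$
when subspaces of dimension, say, $N/2$ approximate it hardly better than the
origin does.

Precise statements are made in terms of the Kolmogorov width
$$
d_n(K,\ell_q^N) := \inf_{\dim Q\le n}\,\sup_{x\in K}\rho(x,Q)_q,
\qquad \rho(x,Q)_q := \min_{y\in Q}\|x-y\|_q,
$$
where $Q$ runs over linear subspaces of $\R^N$. We write $|x|$ for the Euclidean
norm, $e_1,\ldots,e_N$ for the standard basis, $B_p^N$ for the unit ball of
$\ell_p^N$, and $q'$ for the exponent conjugate to $q$.

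\paragraph{Main results.}
The cube and the octahedron are the classical rigid sets (see~\cite{P85}):
\begin{equation}
\label{classical}
d_n(B_\infty^N,\ell_q^N)=(N-n)^{1/q},\qquad
d_n(B_1^N,\ell_2^N)=(1-n/N)^{1/2}.
\end{equation}
For the intersections $V_k^N=B_\infty^N\cap kB_1^N$, E.D.~Gluskin~\cite{G87}
obtained the bound $d_{N/2}(V_k^N,\ell_q^N)\ge c(q)k^{1/q}$, $q\le2$. The
dependence of its constant on $q$ was removed in~\cite{MR17}.

All these sets are \emph{unconditional}: they are preserved by every change of
signs of the coordinates. They are also preserved by cyclic shifts. The main
theorem of~\cite{MR25} (Theorem~1 there) says that these two symmetries suffice:
for every such set $K$, every $1\le q\le2$ and $n\le N(1-\eps)$, the width is at
least $c(q,\eps)\sup_{x\in K}\|x\|_q$. We prove it in the following form.

\begin{theorem}
\label{th_sets}
Suppose that $K\subset\R^N$ is invariant under changes of signs and cyclic
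shifts of the coordinates. Then for all $1\le q\le2$ and $n<N$,
$$
d_n(K,\ell_q^N)\ge\frac14\Bigl(1-\frac nN\Bigr)^{1/q}\sup_{x\in K}\|x\|_q.
$$
\end{theorem}

So one may take $c(q,\eps)=\eps^{1/q}/4$. The example of the cube
in~\eqref{classical} shows that this is best possible up to the factor $4$. This
answers the question on the dependence on $q$ raised in~\cite{MR25}.

In~\cite{MR25} the theorem on sets is derived from a bound for the averaged
width of a random vector,
$$
d_n^\avg(\xi,\ell_q^N)_q := \inf_{\dim Q\le n}\bigl(\E\rho(\xi,Q)_q^q\bigr)^{1/q}.
$$
Our argument gives that bound too. A random vector is called unconditional if
changes of signs of its coordinates preserve its distribution.

\begin{theorem}
\label{th_vectors}
Let $1\le q\le2$. Suppose that a random vector $\xi$ in $\R^N$ is unconditional,
or has independent mean zero coordinates. Let $\infty>m_1\ge\ldots\ge m_N$ be
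the moments $\E|\xi_j|^q$ in decreasing order. Then for all $n<N$,
$$
\frac18\Bigl(\sum_{j>n}m_j\Bigr)^{1/q}\le d_n^\avg(\xi,\ell_q^N)_q
\le\Bigl(\sum_{j>n}m_j\Bigr)^{1/q}.
$$
\end{theorem}

When all $m_j\ge1$ and $n\le N(1-\eps)$, the left side is at least
$\frac18(\eps N)^{1/q}$, and we recover \cite[Theorem~3]{MR25}.

The known proof consists of two separate arguments. For $q>1$, following
Gluskin, one tests $\xi$ against the projection of a biorthogonal random vector
onto $Q^\perp$. The norm of this projection is estimated through weak moments
and the type~2 property of $L_{q'}$, with a constant that blows up as $q\to1$.
S.V.~Astashkin and Malykhin~\cite{AM26} have since given a shorter version of
this half, again based on a type~2 inequality. For $q=1$ one invokes
\cite[Theorem~3.1]{M24}. There Vaaler's theorem on sections of the
cube~\cite{V79}, a volume estimate of entropy and the Mendelson--Vershynin
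theorem~\cite{MV03} are combined to show that a section of the cube shatters
many coordinates. The recent papers~\cite{AM26,M26} also rely on~\cite{M24} in
this case.

We keep the duality scheme of~\cite{G87,MR25} and change the test vector. The
usual one is a sum of the vectors $Pe_j$ with random coefficients, where $P$
projects onto $Q^\perp$. Its coordinates can be large, which is the source of
the difficulty at $q=1$. We add the terms one at a time, in decreasing order of
the coefficients, and \emph{freeze} a coordinate once it is as large as the
current coefficient. Then the coordinates are bounded by construction. Each
frozen coordinate costs at most one dimension, and a second moment computation
shows that at most half of the estimate is lost in this way. This is
Lemma~\ref{lem_main}; each theorem follows from it in a few lines.

The idea of a random walk that freezes coordinates at a threshold and continues
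in the remaining subspace comes from discrepancy theory, in particular from
S.~Lovett and R.~Meka~\cite{LM15}. What we add is that the steps are driven by
the signs of the vector being approximated, and that the threshold decreases
with its coordinates.

\paragraph{Rigidity of finite function systems.}
Let $f_1,\ldots,f_N\in L_q(\Omega)$ be independent and mean zero, with
$\|f_j\|_{L_q}\ge1$ and $1\le q\le2$. If $g_1,\ldots,g_N$ span a space of
dimension at most $n$, then the vector $(g_1,\ldots,g_N)$ lies almost surely in
a fixed subspace of $\R^N$ of dimension at most $n$. Hence
Theorem~\ref{th_vectors} gives
$$
\Bigl(\frac1N\sum_{j=1}^N\|f_j-g_j\|_{L_q}^q\Bigr)^{1/q}
\ge\frac18\Bigl(1-\frac nN\Bigr)^{1/q}.
$$
For $q=1$ this is \cite[Corollary~3.1]{M24}, now with the right dependence on
$n/N$.

Section~\ref{sec_proofs} contains the complete proofs and uses none of the
results quoted above. Examples and remarks are collected in
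Section~\ref{sec_examples}.

\section{Proofs of the main results}
\label{sec_proofs}

Let $r_1,\ldots,r_N$ be independent random signs, equal to $\pm1$ with
probability $1/2$.

\begin{lemma}
\label{lem_main}
Let $1\le q\le2$, let $Q$ be a subspace of $\R^N$, and let $P$ be the
orthoprojector onto $Q^\perp$. For $x\in\R^N$ put $\xi:=(r_1x_1,\ldots,r_Nx_N)$.
Then
$$
\E\rho(\xi,Q)_q^q\ge4^{-q}\,W,\qquad\mbox{where }
W:=\sum_{j=1}^N|x_j|^q\,|Pe_j|^2.
$$
\end{lemma}

\begin{proof}
Both sides are continuous in $x$ and do not depend on the signs of the $x_j$. So,
after renumbering the coordinates, we may assume that $x_1\ge\ldots\ge x_N>0$.
Put $h_j:=x_j^{q-1}$. Since $1\le q\le2$, both $h_j$ and $x_j^{2-q}$ are
nonincreasing in $j$.

Define a walk in $Q^\perp$ by $z^0:=0$ and
$$
z^j:=z^{j-1}+r_jh_jP_je_j,\qquad j=1,\ldots,N,
$$
where $P_j$ is the orthoprojector onto the space of vectors in $Q^\perp$ that
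vanish on the set of frozen coordinates
$$
F_j:=\{i\colon|z^{j-1}_i|\ge h_j\}.
$$
Note that $P_1=P$ and that $P_j$ depends only on $r_1,\ldots,r_{j-1}$. Our test
vector is $z:=z^N$.

A frozen coordinate does not move and the threshold does not grow, so
$\varnothing=F_1\subset F_2\subset\ldots\subset F_N$. Let $t(i)$ be the last $j$
with $i\notin F_j$. The $i$-th coordinate stays constant after step $t(i)$, and
$|P_je_j|\le1$. Therefore
\begin{equation}
\label{size}
|z_i|\le2h_{t(i)},\qquad\mbox{and}\qquad
|z_i|\ge h_{t(i)+1}\quad\mbox{if }t(i)<N.
\end{equation}
Put
$$
M:=\E\sum_{j=1}^Nx_j^q\,|P_je_j|^2,\qquad
R:=\sum_{i=1}^Nx_{t(i)}^{2-q}\,z_i^2.
$$
We claim that
$$
\mbox{(a)}\ \ \E\langle\xi,z\rangle=M,\qquad
\mbox{(b)}\ \ \E R\le M,\qquad
\mbox{(c)}\ \ W\le2M.
$$

(a) We have
$\langle\xi,z\rangle=\sum_{j,k}r_jr_kh_jx_k\langle P_je_j,e_k\rangle$. A term with
$j\ne k$ is odd in $r_{\max(j,k)}$, so its mean is zero. The term with $j=k$
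equals $x_j^q|P_je_j|^2$.

(b) Fix $i$ and write $t=t(i)$. Summation by parts gives
$$
\sum_{j=1}^Nx_j^{2-q}\bigl((z_i^j)^2-(z_i^{j-1})^2\bigr)
=x_t^{2-q}z_i^2+\sum_{j<t}(x_j^{2-q}-x_{j+1}^{2-q})(z_i^j)^2
\ge x_t^{2-q}z_i^2.
$$
Now sum over $i$, and use $\E(|z^j|^2-|z^{j-1}|^2)=h_j^2\,\E|P_je_j|^2$ and
$x_j^{2-q}h_j^2=x_j^q$.

(c) For $k<N$ the range of $P_{k+1}$ is cut out of the range of $P_k$ by the
equations $v_i=0$ with $t(i)=k$. So $D_k:=P_k-P_{k+1}$ is an orthoprojector, and
$\sum_j|D_ke_j|^2=\rank D_k\le\#\{i\colon t(i)=k\}$. Hence
$$
W-\sum_{j=1}^Nx_j^q|P_je_j|^2
=\sum_{k<N}\sum_{j>k}x_j^q|D_ke_j|^2
\le\sum_{i\colon t(i)<N}x_{t(i)+1}^q\le R.
$$
The last inequality holds because
$x_{t+1}^q=x_{t+1}^{2-q}h_{t+1}^2\le x_t^{2-q}z_i^2$ for $t=t(i)<N$,
by~\eqref{size}. Take expectations and apply~(b).

It remains to use duality. If $q>1$, then $(q-1)(q'-2)=2-q$, and~\eqref{size}
gives $|z_i|^{q'}\le2^{q'-2}x_{t(i)}^{2-q}z_i^2$. Thus
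$\|z\|_{q'}\le2R^{1/q'}$. For $q=1$ this reads $\|z\|_\infty\le2$, which is
again~\eqref{size}. Since $z\in Q^\perp$, we have
$\langle\xi,z\rangle\le\rho(\xi,Q)_q\|z\|_{q'}$. By (a), H\"older's inequality
and~(b),
$$
M\le2\,\E\bigl(\rho(\xi,Q)_q\,R^{1/q'}\bigr)
\le2\bigl(\E\rho(\xi,Q)_q^q\bigr)^{1/q}M^{1/q'}.
$$
So $\E\rho(\xi,Q)_q^q\ge2^{-q}M$, and by~(c) this is at least $4^{-q}W$.
\end{proof}

In both proofs below $Q$ is a subspace of dimension at most $n$, so that
$\sum_j|Pe_j|^2=\tr P\ge N-n$.

\begin{proof}[Proof of Theorem~\ref{th_sets}]
Take $x\in K$. For every $k$ the vector $(r_jx_{j+k})_{j=1}^N$ lies in $K$, the
indices being taken modulo $N$. Apply Lemma~\ref{lem_main} to each shift of $x$
and average over $k$:
$$
\sup_{y\in K}\rho(y,Q)_q^q
\ge\frac{4^{-q}}N\sum_{k=1}^N\sum_{j=1}^N|x_{j+k}|^q|Pe_j|^2
\ge4^{-q}\Bigl(1-\frac nN\Bigr)\|x\|_q^q.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_vectors}]
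Number the coordinates so that $m_j=\E|\xi_j|^q$. The upper bound is given by
the span of $e_1,\ldots,e_n$.

If $\xi$ is unconditional, it has the same distribution as $(r_j\xi_j)_{j=1}^N$
with signs independent of $\xi$. Lemma~\ref{lem_main}, applied for each value of
$\xi$, yields
$$
\E\rho(\xi,Q)_q^q\ge4^{-q}\sum_{j=1}^Nm_j|Pe_j|^2\ge4^{-q}\sum_{j>n}m_j,
$$
because the weights $|Pe_j|^2$ lie in $[0,1]$ and sum to at least $N-n$.

If the coordinates are independent and mean zero, let $\xi'$ be an independent
copy of $\xi$. The vector $\xi-\xi'$ is unconditional, and
$\E|\xi_j-\xi'_j|^q\ge m_j$ by Jensen's inequality. Since $\rho(\cdot,Q)_q$ is a
seminorm,
$$
2\bigl(\E\rho(\xi,Q)_q^q\bigr)^{1/q}
\ge\bigl(\E\rho(\xi-\xi',Q)_q^q\bigr)^{1/q}
\ge\frac14\Bigl(\sum_{j>n}m_j\Bigr)^{1/q}.\qedhere
$$
\end{proof}

\section{Examples of rigid sets}
\label{sec_examples}

\paragraph{Transitive actions.}
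As observed in~\cite{MR25}, the cyclic group is not special here.

\begin{statement}
\label{stm_transitive}
The inequality of Theorem~\ref{th_sets} holds for every unconditional set that
is invariant under a transitive group $H$ of permutations of the coordinates.
\end{statement}

\begin{proof}
For each $j$ the mean of $|x_{\pi(j)}|^q$ over $\pi\in H$ equals
$N^{-1}\|x\|_q^q$. Average over $H$ in the proof of Theorem~\ref{th_sets}.
\end{proof}

\paragraph{Mixed norms.}
Let $N=sb$, and let $B_{p_1,p_2}^{s,b}$ be the unit ball of
$\ell_{p_2}^b(\ell_{p_1}^s)$. This ball is unconditional. It is preserved by
permutations of the $b$ blocks and by permutations inside each block, and these
generate a transitive group. Statement~\ref{stm_transitive} therefore gives the
estimate of~\cite{MR25} with an explicit constant.

\begin{corollary}
For $1\le p_1,p_2\le\infty$, $1\le q\le2$ and $n<N$,
$$
d_n(B_{p_1,p_2}^{s,b},\ell_q^N)\ge\frac14\Bigl(1-\frac nN\Bigr)^{1/q}
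s^{(\frac1q-\frac1{p_1})_+}b^{(\frac1q-\frac1{p_2})_+}.
$$
\end{corollary}

\paragraph{Remarks.}
1. For $q=1$ the factor $1/4$ in Theorem~\ref{th_sets} can be dropped, by the
classical extreme point argument for the width of the cube (see~\cite{P85}). Let
$z$ be an extreme point of $Q^\perp\cap B_\infty^N$ and $S:=\{i\colon|z_i|=1\}$.
Then $\#S\ge N-n$. Otherwise some nonzero $v\in Q^\perp$ would vanish on $S$,
and $z\pm\delta v$ would lie in the cube for small $\delta$. Given $x\in K$,
some shift of $x$ has at least the share $\#S/N$ of its $\ell_1$-norm on $S$.
Give its coordinates the signs of those of $z$. The resulting $y\in K$ satisfies
$$
\rho(y,Q)_1\ge\langle y,z\rangle\ge(1-n/N)\|x\|_1.
$$
The signs here depend on $Q$, so this says nothing about averaged widths. A
related result is the theorem of K.~Ball and M.~Prodromou~\cite{BP09}: the
section $Q^\perp\cap B_\infty^N$ carries a probability measure whose matrix of
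second moments dominates $P$. It implies the case $q=1$ of Lemma~\ref{lem_main}
with the maximum over signs in place of the mean.

2. If nothing is frozen, the walk ends at $z=\sum_jr_jh_jPe_j$, which is the
test vector of~\cite{MR25}, and $\E\langle\xi,z\rangle=W$. For $q>1$,
Khintchine's inequality and Jensen's inequality (note that
$\sum_jP_{ij}^2\le1$) give
$$
\E\|z\|_{q'}^{q'}\le C(q)\sum_i\Bigl(\sum_jP_{ij}^2h_j^2\Bigr)^{q'/2}
\le C(q)\sum_{i,j}P_{ij}^2h_j^{q'}=C(q)W.
$$
By H\"older's inequality, Lemma~\ref{lem_main} follows with some $c(q)$ in place
of $4^{-q}$. Together with Remark~1 this is a second short proof of the theorem
on sets in its original form. It gives neither a constant uniform in $q$ nor
Theorem~\ref{th_vectors} for $q=1$.

3. The general weak moment bound \cite[Theorem~2]{MR25} has further
applications, to block-unconditional and to isotropic log-concave vectors. Our
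proof uses one independent sign for each coordinate and does not cover these.

\begin{thebibliography}{99}

\bibitem{AM26} S.V.~Astashkin, Yu.V.~Malykhin, ``Rigidity of sets of independent
functions in symmetric spaces'', arXiv:2607.06530.

\bibitem{BP09} K.~Ball, M.~Prodromou, ``A sharp combinatorial version of
Vaaler's theorem'', \emph{Bull. London Math. Soc.}, \textbf{41} (2009),
853--858.

\bibitem{G87} E.D.~Gluskin, ``The intersection of a cube with an octahedron is
poorly approximated by subspaces of small dimension'', in \emph{Approximation of
Functions by Special Classes of Operators}, Vologda, 1987 (in Russian).

\bibitem{LM15} S.~Lovett, R.~Meka, ``Constructive discrepancy minimization by
walking on the edges'', \emph{SIAM J. Comput.}, \textbf{44} (2015), 1573--1582.

\bibitem{M24} Yu.V.~Malykhin, ``Widths and rigidity'', \emph{Sb. Math.},
\textbf{215}:4 (2024), 543--571; arXiv:2205.03453.

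\bibitem{M26} Yu.V.~Malykhin, ``Low-dimensional approximation of uniformly
bounded orthonormal systems'', arXiv:2609.37790.

\bibitem{MR17} Yu.V.~Malykhin, K.S.~Ryutin, ``The product of octahedra is badly
approximated in the $\ell_{2,1}$-metric'', \emph{Math. Notes}, \textbf{101}
(2017), 94--99; arXiv:1606.00738.

\bibitem{MR25} Yu.V.~Malykhin, K.S.~Ryutin, ``Widths and rigidity of
unconditional sets and random vectors'', \emph{Izv. Math.}, \textbf{89}:2
(2025), 261--273; arXiv:2404.10098. Theorem numbers refer to the arXiv version.

\bibitem{MV03} S.~Mendelson, R.~Vershynin, ``Entropy and the combinatorial
dimension'', \emph{Invent. Math.}, \textbf{152} (2003), 37--55.

\bibitem{P85} A.~Pinkus, \emph{$n$-Widths in Approximation Theory}, Springer,
Berlin, 1985.

\bibitem{V79} J.D.~Vaaler, ``A geometric inequality with applications to linear
forms'', \emph{Pacific J. Math.}, \textbf{83} (1979), 543--553.

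\end{thebibliography}

\end{document}
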